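\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{observation}{Observation}
\newcommand{\highlight}[1]{\smallskip\noindent{\bfseries\itshape #1}}

\title{Touching Hexagons from Subtree Sizes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Duncan, Gansner, Hu, Kaufmann and Kobourov proved that every planar graph can be represented by side contacts of convex hexagons, in linear time and on an $O(n)\times O(n)$ grid, and that pentagons do not suffice. We give short proofs of both statements. The lower bound follows from a count of corners. For the upper bound, we take a Schnyder wood and let the contact between a vertex and its parent have length equal to the size of the subtree at that vertex. The hexagons then close up, and they tile a triangle of side $n$.

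\smallskip\noindent
{\bf Keywords:} Planar graphs $\cdot$ Contact graphs $\cdot$ Schnyder woods $\cdot$ Grid drawings
\end{abstract}

\section{Introduction}

A planar graph can be displayed as a map, with a polygon for each vertex and a stretch of common border for each edge. Such a map is easiest to read when the polygons are convex, have few sides, and have their corners on a small grid. Duncan \emph{et al.}~\cite{DGHKK} determined how many sides are needed: six are always enough, and five are not.

The known grid constructions add one polygon at a time, and a further argument is needed to show that the drawing stays small. It is natural to ask whether the polygons can be written down directly. In this paper we show that they can. Each polygon is determined by three integers, and the integers for all the polygons are found by three tree traversals.

\subsection{Our Contribution}

We prove the main theorem of~\cite{DGHKK} in the following form.

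\begin{theorem}\label{thm:main}
Given a planar graph $G$ with $n$ vertices, one can compute in $O(n)$ time a touching hexagons representation of $G$ whose regions are convex, use three slopes, and have their corners at integer points of $[0,6n]^2$. If $G$ is a triangulation, the regions tile the triangle with corners $(0,0)$, $(n,0)$ and $(0,n)$.
\end{theorem}

Our slopes are $0$, $-1$ and $\infty$. The map $(x,y)\mapsto(x-y,x+y)$ turns them into the slopes $1$, $0$ and $-1$ used in~\cite{DGHKK}.

The proof, given in Section~\ref{sec:upper}, rests on one identity: a subtree has one more vertex than the subtrees of its root's children have together. This is exactly the condition that makes our hexagons close up. There is no incremental drawing, no case analysis of shapes and no compaction. The grid bound needs no separate argument, because the side of the triangle is the number of non-root vertices in a tree. Apart from routine planar preprocessing, the only result we import is the linear-time construction of Schnyder woods. It is purely combinatorial, and it takes the place of the canonical ordering imported by the earlier proofs.

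In Section~\ref{sec:lower} we also reprove that six sides are necessary. Our example has $35$ vertices, while the one in~\cite{DGHKK} has more than $200$.

\subsection{Related Work}

Two proofs of the upper bound appear in~\cite{DGHKK}. The first carves regions out of a triangle along a canonical ordering~\cite{FPP} and follows them through ten possible shapes. The drawing has exponential area, so it is then encoded as a capped binary tree and compacted, and its width is bounded by a nested induction. The second proof applies Kant's algorithm for cubic planar graphs~\cite{Kant} to the dual of an augmented graph. It inherits from~\cite{Kant} both the face-by-face construction and the area analysis. Dujmovi\'c \emph{et al.}~\cite{DESW} give another incremental three-slope drawing of cubic 3-connected plane graphs. As noted in~\cite{DGHKK}, hexagonal representations can also be derived from triangle contact systems~\cite{FMR,GLP} and from work of Thomassen~\cite{Thomassen}.

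The closest precedents for our construction are~\cite{Kant} and~\cite{DGHKK}, which already control horizontal lengths by counting. Indeed, in the worked example in the arXiv version of~\cite{DGHKK}, the horizontal lengths are twice the subtree sizes of a tree. We therefore do not claim that our pictures are new. What is new, to our knowledge, is to prescribe the lengths in all three directions at once, which removes the need to build the drawing step by step.

Our tools are also known. Schnyder~\cite{Schnyder} used subtree sizes to compute his straight-line drawings, and de~Fraysseix \emph{et al.}~\cite{FMR} connected his trees to contact representations. Obtaining a dissection from linear equations for its side lengths goes back to Brooks \emph{et al.}~\cite{BSST}; Felsner \emph{et al.}~\cite{FSS} use this method with Schnyder-like structures for homothetic pentagons. In our setting the equations have an evident positive integer solution. Deducing that a drawing is plane from local conditions is standard as well; see, for example,~\cite{BFL}.

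For the lower bound we borrow two ideas from~\cite{DGHKK}: a contact can only end at a corner, and vertices of degree three keep contacts apart. We replace the pigeonhole argument given there by a single count.

\subsection{Preliminaries}

\highlight{Touching Polygons:}
All graphs are simple. A \emph{touching polygons representation} of $G$ assigns to each vertex $v$ a closed simple polygon $R(v)$, called its \emph{region}. The regions have disjoint interiors, and two of them share a boundary segment of positive length exactly when their vertices are adjacent. A \emph{corner} is a boundary point with interior angle other than $\pi$, so a polygon has as many sides as corners. As in the constructions of~\cite{DGHKK}, we speak of \emph{touching hexagons} when every region has at most six sides.

\begin{observation}\label{obs}
In a family of polygons with disjoint interiors, let $q$ lie on the boundaries of two polygons and be a corner of neither. Then these two polygons cover a neighborhood of $q$, their common boundary runs straight through $q$, and no third polygon contains $q$.
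\end{observation}

Indeed, each of the two polygons meets a small disk centered at $q$ in a half-disk, and the two halves must be complementary.

\highlight{Schnyder Woods:}
Consider a plane triangulation with at least four vertices, whose outer vertices are $a_1,a_2,a_3$ in counterclockwise order. Schnyder~\cite{Schnyder} proved that, in linear time, its inner edges can be directed and colored $1,2,3$ so that:
\begin{enumerate}
\item[(S1)] The edges of color $i$ form a tree $T_i$ whose vertices are $a_i$ and all the inner vertices, with every edge directed toward the root $a_i$. In particular, all inner edges at $a_i$ are incoming and have color $i$.
\item[(S2)] In counterclockwise order, the edges at an inner vertex are: one outgoing edge of color~1, the incoming edges of color~3, one outgoing edge of color~2, the incoming edges of color~1, one outgoing edge of color~3, and the incoming edges of color~2. Each incoming group may be empty.
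\end{enumerate}
This structure is a \emph{Schnyder wood}; see Figure~\ref{fig:local}(a). It can be read off from a canonical ordering. When a vertex is added, it sends edges of colors 1 and 2 to its leftmost and rightmost earlier neighbors, and it receives edges of color 3 from those in between.

\section{Lower Bound by Counting Corners}\label{sec:lower}

In this section the regions may be non-convex and may leave holes. Take any triangulation with $k\ge4$ vertices, which we call \emph{old}. In each of its $2k-4$ faces, including the outer one, put a \emph{new} vertex adjacent to the three vertices of that face. The result is a triangulation $G_k$ with $3k-4$ vertices.

\begin{theorem}\label{thm:lower}
In every touching polygons representation of $G_k$, the regions of the old vertices have at least $6k-12$ corners in total. Hence, for $k\ge13$, some region has at least six sides.
\end{theorem}

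\begin{proof}
For each edge $uv$ of $G_k$, choose a maximal segment $\sigma_{uv}$ of positive length in the common boundary of $R(u)$ and $R(v)$. By Observation~\ref{obs}, only finitely many of its points lie in a third region. The segments chosen at $u$ therefore have disjoint relative interiors, and they occur in a cyclic order around $R(u)$.

Pick an interior point of each segment that lies in no third region. Inside each $R(u)$, join a central point to the picked points by otherwise disjoint arcs. This gives a plane drawing of $G_k$ with the same cyclic orders. Since $G_k$ is maximal planar, all faces of the drawing are triangles, so consecutive neighbors of any vertex are adjacent.

An old vertex $u$ has equally many old and new neighbors, and no two new vertices are adjacent. Thus old and new neighbors alternate around $u$. It follows that the closed segments $\sigma_{uv}$ with $v$ old are pairwise disjoint.

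Now let $uv$ be one of the $3k-6$ edges between old vertices. By maximality and Observation~\ref{obs}, each endpoint of $\sigma_{uv}$ is a corner of $R(u)$ or of $R(v)$; charge the endpoint to such a corner. By the disjointness just proved, no corner of a region is charged twice. The old regions therefore have at least $2(3k-6)$ corners, which exceeds $5k$ when $k\ge13$.
\end{proof}

\section{Touching Hexagons on a Linear Grid}\label{sec:upper}

In this section we prove Theorem~\ref{thm:main}. We first describe the algorithm, then verify its output, and finally bound its running time.

\subsection{Algorithm Overview}\label{sec:overview}

It is enough to treat triangulations. The case $n\le2$ is trivial, so let $n\ge3$. Embed $G$ and add edges to make it a triangulation, which takes linear time~\cite{HT,Read}. Subdivide each added edge once. Every face is still bounded by a simple cycle. In each face that is no longer a triangle, put a vertex adjacent to all vertices of that cycle. The resulting triangulation has at most $n+(3n-6)+(2n-4)<6n$ vertices and contains $G$ as an induced subgraph. We represent it and discard the extra regions.

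From now on, let $G$ be a plane triangulation with $n$ vertices and outer face $b_1b_2b_3$. Surround it by a counterclockwise triangle $a_1a_2a_3$ and join $a_i$ to $b_j$ whenever $i\ne j$, as in an octahedron. This gives a triangulation $G^+$ whose inner vertices induce $G$. Fix the vectors
\[
d_1=(1,0),\qquad d_2=(-1,1),\qquad d_3=(0,-1),
\]
whose sum is zero. The algorithm has three steps.

\begin{enumerate}
\item Compute a Schnyder wood of $G^+$. For each inner vertex $v$, let $s_i(v)\ge1$ be the number of vertices in the subtree of $T_i$ rooted at $v$.
\item Assign a point $p(f)$ to each inner face $f$ of $G^+$. The inner face $f_0$ on the edge $a_3a_1$ gets the origin. Whenever the edge of color $i$ leaving $v$ has the face $f$ on its right and the face $g$ on its left, we require
\begin{equation}\label{eq:rule}
p(g)-p(f)=s_i(v)\,d_i.
\end{equation}
\item For each inner vertex $v$, output the polygon $R(v)$ whose boundary visits the points $p(f)$ of the faces around $v$ in order.
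\end{enumerate}

The appendix shows an example. Besides their positivity, all that we use about the integers $s_i$ is that
\begin{equation}\label{eq:sizes}
\sum_{u\text{ child of }v\text{ in }T_i}s_i(u)=s_i(v)-1
\qquad\text{and}\qquad
\sum_{u\text{ child of }a_i\text{ in }T_i}s_i(u)=n.
\end{equation}

\subsection{The Regions}

Let $D$ be the dual of $G^+$ with the node of the outer face removed. It is a connected plane graph with one bounded face for each inner vertex $v$. Let $C_v$ be the counterclockwise cycle of $D$ around $v$. Following~\eqref{eq:rule}, a step of $D$ across the edge of color $i$ leaving $u$ carries the vector $s_i(u)d_i$ if it goes from right to left, and $-s_i(u)d_i$ otherwise.

\begin{lemma}\label{lem:hex}
The vectors along $C_v$ sum to zero. Laid end to end, they trace counterclockwise the boundary of a convex polygon with at most six sides.
\end{lemma}

\begin{proof}
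The cycle $C_v$ crosses the edges leaving $v$ from right to left, and the edges entering $v$ from left to right. Write $s_i=s_i(v)$. By (S2) and~\eqref{eq:sizes}, its vectors form six straight runs with totals
\[
s_1d_1,\quad -(s_3-1)d_3,\quad s_2d_2,\quad -(s_1-1)d_1,\quad s_3d_3,\quad -(s_2-1)d_2;
\]
see Figure~\ref{fig:local}(b). These add up to $d_1+d_2+d_3=0$. Their directions are $0^\circ$, $90^\circ$, $135^\circ$, $180^\circ$, $270^\circ$ and $315^\circ$, and the first, third and fifth runs have positive length. After empty runs are omitted, the closed path therefore turns left by less than $180^\circ$ at each corner and by $360^\circ$ in total. Hence it bounds a convex polygon.
\end{proof}

\begin{figure}[t]
\centering
\begin{tabular}{c@{\qquad\qquad}c}
\begin{tikzpicture}[>=stealth]
\node[circle,draw,inner sep=2pt] (v) at (0,0) {$v$};
\foreach \ang/\col in {270/1,45/2,180/3}{
  \draw[->,very thick] (v)--(\ang:1.5);
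  \node at (\ang:1.75) {\col};}
\foreach \ang/\col in {340/3,5/3,90/1,115/1,212/2,237/2}{
  \draw[<-] (v)--(\ang:1.3);
  \node at (\ang:1.55) {\small\col};}
\end{tikzpicture}
&
\begin{tikzpicture}[scale=.55,>=stealth,font=\small]
\fill[black!10] (0,0)--(3,0)--(3,2)--(0,5)--(-2,5)--(-2,2)--cycle;
\draw[->,very thick] (0,0)--node[below]{$s_1d_1$}(3,0);
\draw[->] (3,0)--node[right]{$-(s_3-1)d_3$}(3,2);
\draw[->,very thick] (3,2)--node[above right]{$s_2d_2$}(0,5);
\draw[->] (0,5)--node[above]{$-(s_1-1)d_1$}(-2,5);
\draw[->,very thick] (-2,5)--node[left]{$s_3d_3$}(-2,2);
\draw[->] (-2,2)--node[below left]{$-(s_2-1)d_2$}(0,0);
\node at (.3,2.3) {$R(v)$};
\end{tikzpicture}\\
(a)&(b)
\end{tabular}
\caption{(a) The edges at an inner vertex $v$, with their colors. (b) The region of $v$. Thick sides face its three parents, and thin sides are divided among its children.}
\label{fig:local}
\end{figure}

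A simple counterclockwise cycle of $D$ is the sum of the cycles $C_v$ that it encloses, with opposite steps cancelling. By Lemma~\ref{lem:hex}, the vectors sum to zero along every such cycle, and hence along every closed walk. We may therefore define $p(f)$ as the sum of the vectors along any walk from $f_0$ to $f$. These points have integer coordinates and satisfy~\eqref{eq:rule}, and $R(v)$ is a translate of the polygon in Lemma~\ref{lem:hex}.

For an inner edge $e$ between faces $f$ and $g$, let $\sigma_e$ be the segment from $p(f)$ to $p(g)$. It has positive length. The boundary of $R(v)$ consists of the segments $\sigma_e$ of the edges at $v$. Let $\Delta$ be the triangle with corners $(0,0)$, $(n,0)$ and $(0,n)$.

\begin{lemma}\label{lem:tile}
The polygons $R(v)$ tile $\Delta$. Two of them share a segment of positive length if and only if their vertices are adjacent in $G$.
\end{lemma}

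\begin{proof}
Add up all the cycles $C_v$. An edge between two inner vertices is crossed once in each direction, so these steps cancel. What remains is the closed walk $C$ that starts at $f_0$ and crosses the inner edges at $a_1$, then those at $a_2$, and then those at $a_3$, each from right to left. By (S1) and~\eqref{eq:sizes}, its vectors form three straight runs with totals $nd_1$, $nd_2$ and $nd_3$. So $p$ maps $C$ to the counterclockwise boundary of $\Delta$.

Let $q$ be a point on none of the segments $\sigma_e$. By Lemma~\ref{lem:hex}, the image of $C_v$ has winding number $1$ about $q$ if $q\in R(v)$, and $0$ otherwise. Winding numbers are additive, so
\[
\#\{v: q\in R(v)\}=
\begin{cases}1&\text{if }q\in\Delta,\\ 0&\text{otherwise.}\end{cases}
\]
Such points $q$ are dense in the plane. Hence the regions have disjoint interiors and their union is $\Delta$.

If $uv$ is an edge of $G$, then $R(u)$ and $R(v)$ share $\sigma_{uv}$. Conversely, suppose that $R(u)$ and $R(v)$ share a segment, and choose on it a point $q$ that is a corner of neither. Then $q\in\sigma_{uw}$ for some neighbor $w$ of $u$ in $G^+$. By Observation~\ref{obs}, the point $q$ is interior to $\Delta$ and lies in no third region. The segments of the edges at $a_1,a_2,a_3$ lie on the boundary of $\Delta$, so $w$ is an inner vertex. Thus $q\in R(w)$, which forces $w=v$.
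\end{proof}

\subsection{Running Time}

The graph $G^+$ and its Schnyder wood are computed in linear time. One postorder traversal of each tree gives the numbers $s_i(v)$, and one depth-first search of $D$ gives the points $p(f)$ by~\eqref{eq:rule}. Listing the corners of $R(v)$ takes time proportional to the degree of $v$. All coordinates are integers between $0$ and $n$, so the total time is $O(n)$.

Together with Lemmas~\ref{lem:hex} and~\ref{lem:tile} and the reduction in Section~\ref{sec:overview}, this proves Theorem~\ref{thm:main}.\qed

\section{Conclusion and Future Work}

Both halves of the theorem of Duncan \emph{et al.} come down to counting. Six sides are necessary because the $3k-6$ contacts among $k$ regions can be forced to use two corners each. They are sufficient because the subtree sizes of a Schnyder wood are the side lengths of a tiling.

The construction has some freedom that we did not use. Give each vertex a positive weight $w(v)$, and let $s_i(v)$ be the total weight of its subtree. Then $1$ becomes $w(v)$ and $n$ becomes the total weight in~\eqref{eq:sizes}, and the proofs of both lemmas are otherwise unchanged. It would be interesting to know how far the choice of the wood and the weights can control the areas or aspect ratios of the regions. One may also ask for the smallest planar graph that needs six sides. By Theorem~\ref{thm:lower}, it has at most $35$ vertices.

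\appendix
\section{An Example of the Construction}

Let $G$ consist of the triangle $b_1b_2b_3$, a vertex $c$ adjacent to all three of its vertices, and vertices $u_1,u_2,u_3$, where $u_j$ is adjacent to $c$, $b_j$ and $b_{j-1}$ (indices modulo $3$). The table lists a Schnyder wood of $G^+$, the subtree sizes and the resulting regions. Figure~\ref{fig:example} shows the tiling.

\begin{center}
\begin{tabular}{|c|c|c|l|}
\hline
Vertex & Parents in $T_1,T_2,T_3$ & $s_1,s_2,s_3$ & Corners\\
\hline
$b_1$ & $b_2,a_2,a_3$ & $1,1,6$ & $(0,1),(1,1),(1,6),(0,7)$\\
$b_2$ & $a_1,b_3,a_3$ & $6,1,1$ & $(0,0),(6,0),(5,1),(0,1)$\\
$b_3$ & $a_1,a_2,b_1$ & $1,6,1$ & $(6,0),(7,0),(1,6),(1,5)$\\
$c$   & $b_2,b_3,b_1$ & $2,2,2$ & $(2,1),(4,1),(4,2),(2,4),(1,4),(1,2)$\\
$u_1$ & $c,b_3,b_1$   & $1,1,1$ & $(1,4),(2,4),(1,5)$\\
$u_2$ & $b_2,c,b_1$   & $1,1,1$ & $(1,1),(2,1),(1,2)$\\
$u_3$ & $b_2,b_3,c$   & $1,1,1$ & $(4,1),(5,1),(4,2)$\\
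\hline
\end{tabular}
\end{center}

\begin{figure}[h]
\centering
\begin{tikzpicture}[scale=.85,font=\small]
\draw[thick] (0,1)--(1,1)--(1,6)--(0,7)--cycle;
\draw[thick] (0,0)--(6,0)--(5,1)--(0,1)--cycle;
\draw[thick] (6,0)--(7,0)--(1,6)--(1,5)--cycle;
\draw[thick,fill=black!10] (2,1)--(4,1)--(4,2)--(2,4)--(1,4)--(1,2)--cycle;
\node at (.5,3.7) {$b_1$};
\node at (2.7,.5) {$b_2$};
\node at (3.7,2.8) {$b_3$};
\node at (2.3,2.3) {$c$};
\node at (1.32,4.27) {$u_1$};
\node at (1.32,1.27) {$u_2$};
\node at (4.32,1.27) {$u_3$};
\end{tikzpicture}
\caption{The seven regions tile a triangle of side $7$.}
\label{fig:example}
\end{figure}

\end{document}
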